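# A short proof of Rauh's theorem on maximizers of the information divergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rauh showed that the maximizers of the information divergence from an exponential family can be found by maximizing an explicit function on the kernel of the sufficient statistics. We give a short, self-contained proof of the full theorem. The main step moves the same small mass in two distributions at once. This leads to one linear inequality, from which both the local and the global statements follow. We also prove the later converse of Matúš and Rauh.

## 1. The theorem

Let $X$ be a finite set and $\Delta$ the simplex of probability measures on $X$. Fix $r:X\to(0,\infty)$ and a real matrix $A$ with columns $A_x\in\mathbb R^k$, $x\in X$, whose row span contains $(1,\dots,1)$. As in [1, §3], we exclude the trivial case $\ker A=\{0\}$.

The exponential family $\mathcal E$ consists of the probability measures
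$$E_\theta(x)=r(x)\,e^{\langle\theta,A_x\rangle}/Z_\theta,\qquad \theta\in\mathbb R^k,$$
where $Z_\theta$ is the normalizing constant. With $0\log0=0$, put
$$D(P\|Q)=\sum_xP(x)\log\frac{P(x)}{Q(x)},\qquad D_{\mathcal E}(P)=\inf_\theta D(P\|E_\theta)\ge 0 .$$
Ay [2] posed the problem of maximizing $D_{\mathcal E}$ over $\Delta$.

Define
$$F(v)=\sum_x v(x)\log\frac{|v(x)|}{r(x)}\quad (v\in\mathbb R^X),\qquad S=\{v\in\ker A:\|v\|_1=2\}.$$
The restriction of $F$ to $\ker A$ is Rauh's function $\overline D_r$. The function $F$ is continuous, and it is strictly convex on $\Delta$. Each $v\in S$ has coordinate sum zero, so its positive and negative parts $v^+,v^-$ lie in $\Delta$. They have disjoint supports, and
$$F(v)=F(v^+)-F(v^-).$$

**Theorem 1** (Rauh [1, Theorem 3]).

**(a)** *If $v$ is a global maximizer of $F$ on $S$, then $v^+$ is a global maximizer of $D_{\mathcal E}$.*

**(b)** *Let $P$ be a local maximizer of $D_{\mathcal E}$. There is a unique $R\in\Delta$, with support disjoint from that of $P$, such that $P-R$ lies in $S$ and is a local maximizer of $F$ on $S$. If $P$ is a global maximizer, then so is $P-R$.*

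## 2. Earlier proofs and what is new

Rauh's proof [1] imports two results. The first is the theorem on the generalized $rI$-projection of $P$ to the closure $\overline{\mathcal E}$ [3]. The second is the *projection property*: a local maximizer is proportional to its projection on its own support. This is due to Ay [2] when the projection lies in $\mathcal E$. Matúš [4] proved it in general by determining all directional derivatives of $D_{\mathcal E}$. Given these results, Rauh finds the entropy-maximizing mixture of $v^+$ and $v^-$ for each $v\in S$ and compares the resulting values.

Matúš and Rauh [5] extended Theorem 1 to a bijection between the local maximizers of the two problems. They used inequalities between $D_{\mathcal E}$ and $\log(1+e^F)$; see also [6]. My account of [5] and [6] relies on the descriptions in [7] and [8].

Rauh and Matúš [8] later gave a conceptual proof in the setting of Bregman divergences. It obtains the projection property by passing to a face of the convex support and differentiating a Legendre conjugate. It then attaches an auxiliary family of codimension one to each kernel vector. To recover Theorem 1, one must also determine the local maximizers for these auxiliary families.

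The contribution of this note is a new proof. It derives Theorem 1 from the following statement.

**Proposition 2.** *Let $P$ be a local maximizer of $D_{\mathcal E}$. Then there are $u\in S$ with $u^+=P$ and $t>0$ such that*
$$D_{\mathcal E}(v^+)-D_{\mathcal E}(P)\ \ge\ t\,\bigl(F(v)-F(u)\bigr)\qquad\text{for all }v\in S. \tag{$\star$}$$

Two ideas make the proof simpler.

1. **Perturb $P$ and its projection by the same vector.** The projection property then follows from the derivative of an explicit function of one variable. We never differentiate $D_{\mathcal E}$, and we need no Legendre duality, no faces and no separate boundary case.
2. **Use the same mixture weight $t$ for every $v$.** The two problems are then compared by a subtraction. The optimization over mixtures, the function $\log(1+e^F)$ and the auxiliary families all drop out of the proof of Theorem 1.

The other ingredients are known. Lemma 3 is the classical maximum entropy duality, proved here with a standard quadratic penalty. Identity (3) and the uniqueness argument also appear in [1]. No cited result is used in the proofs.

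## 3. Proof of Theorem 1

For $P,Q\in\Delta$ write $P\sim Q$ if $AP=AQ$. The equivalence classes, called *fibres*, are compact and convex.

**Lemma 3.** *For every $P\in\Delta$,*
$$D_{\mathcal E}(P)=\max_{Q\sim P}\,\bigl[F(P)-F(Q)\bigr]. \tag{1}$$

*Proof.* Since $D(P\|E_\theta)=F(P)-\langle\theta,AP\rangle+\log Z_\theta$, we have
$$D_{\mathcal E}(P)=F(P)-F(Q)+D_{\mathcal E}(Q)\qquad\text{whenever }Q\sim P. \tag{2}$$
The function $D_{\mathcal E}$ is nonnegative. It vanishes on $\overline{\mathcal E}$, because $Q_n\to Q$ implies $D(Q\|Q_n)\to0$. So it suffices to find $Q\in\overline{\mathcal E}$ with $Q\sim P$.

Let $\theta_n$ minimize the smooth coercive function $D(P\|E_\theta)+|\theta|^2/n$. Comparison with $\theta=0$ gives $|\theta_n|=O(\sqrt n)$. The gradient vanishes at $\theta_n$, and $\nabla\log Z_\theta=AE_\theta$, so
$$AP-AE_{\theta_n}=2\theta_n/n\to0 .$$
Take for $Q$ any limit point of $(E_{\theta_n})$. ∎

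*Proof of Proposition 2.* Choose $Q$ attaining the maximum in (1).

**Step 1: $Q\neq P$.** Otherwise $D_{\mathcal E}(P)=0$, so $D_{\mathcal E}$ vanishes on a neighbourhood of $P$. By (1), each point of this neighbourhood minimizes $F$ on its fibre. But the neighbourhood contains two distinct points of one fibre: take a strictly positive point near $P$ and move it slightly along $\ker A$. This contradicts the strict convexity of $F$.

**Step 2: $Q/P$ is constant on $\operatorname{supp}P$.** Suppose that $Q(x)/P(x)<Q(y)/P(y)$ for some $x,y\in\operatorname{supp}P$. Then $P(y)$ and $Q(y)$ are positive, so we can move a small mass $s\ge 0$ from $y$ to $x$ in both measures:
$$P_s=P+s(\delta_x-\delta_y),\qquad Q_s=Q+s(\delta_x-\delta_y).$$
We still have $P_s\sim Q_s$. The function $g(s)=F(P_s)-F(Q_s)$ is continuous at $0$, and for all small $s>0$,
$$g'(s)=\log\frac{Q_s(y)}{P_s(y)}-\log\frac{Q_s(x)}{P_s(x)}>0 .$$
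By (1), $D_{\mathcal E}(P_s)\ge g(s)>g(0)=D_{\mathcal E}(P)$ for these $s$. This contradicts local maximality.

**Step 3: the inequality.** By Steps 1 and 2, $Q=(1-t)P+tR$ for some $t\in(0,1]$ and some $R\in\Delta$ vanishing on $\operatorname{supp}P$. Put $u=P-R=(P-Q)/t$. Then $u\in S$, $u^+=P$ and $u^-=R$.

Let $h(t)=-t\log t-(1-t)\log(1-t)$. For any $v\in S$, the supports of $v^+$ and $v^-$ are disjoint, so
$$F\bigl((1-t)v^++tv^-\bigr)=(1-t)F(v^+)+tF(v^-)-h(t).$$
Equivalently,
$$F(v^+)-F\bigl((1-t)v^++tv^-\bigr)=tF(v)+h(t). \tag{3}$$
This mixture lies in the fibre of $v^+$, so (1) gives
$$D_{\mathcal E}(v^+)\ge tF(v)+h(t).$$
For $v=u$ the mixture is $Q$, so $D_{\mathcal E}(P)=tF(u)+h(t)$. Subtracting gives $(\star)$. ∎

*Proof of Theorem 1.* **(b)** Take $u$ from Proposition 2 and put $R=u^-$. If $v\in S$ is near $u$, then $v^+$ is near $P$. The left side of $(\star)$ is then at most $0$, so $F(v)\le F(u)$. If $P$ is a global maximizer, this holds for every $v\in S$.

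For uniqueness, let $C$ be the convex set of all $R'\sim P$ that vanish on $\operatorname{supp}P$. For $R'\in C$ we have $P-R'\in S$ and $F(P-R')=F(P)-F(R')$. So any $R$ as in (b) is a local minimizer of the strictly convex function $F$ on $C$, and there is at most one such point.

**(a)** The function $F(P)-F(Q)$ attains its maximum on the compact set of pairs $P\sim Q$. By (1), $D_{\mathcal E}$ therefore has a global maximizer $P$. Apply $(\star)$ to this $P$ and the given $v$. The right side is nonnegative, so $D_{\mathcal E}(v^+)\ge D_{\mathcal E}(P)$. ∎

## 4. The converse for local maximizers

The proof of Theorem 1 is complete. Working with pairs also gives the converse, which was left open in [1] and settled in [5].

Let $\pi(P)$ be the unique minimizer of $F$ on the fibre of $P$. By (2) and the proof of Lemma 3, it is the only point of $\overline{\mathcal E}$ in that fibre. The graph of $\pi$ is thus the compact set $\{(P,Q)\in\Delta\times\overline{\mathcal E}:P\sim Q\}$, so $\pi$ is continuous.

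**Theorem 4** (Matúš–Rauh [5]; see [7, §2.4]). *The map $u\mapsto u^+$ is a bijection from the local maximizers of $F$ on $S$ to the local maximizers of $D_{\mathcal E}$. For each such $u$, the vector $u^+-\pi(u^+)$ is a positive multiple of $u$, and*
$$D_{\mathcal E}(u^+)=\log\bigl(1+e^{F(u)}\bigr).$$

*Proof.* Let $P\sim Q$ be distinct, and write $P-Q=sv$ with $v\in S$ and $s=\frac12\|P-Q\|_1\in(0,1]$. The common part $\min(P,Q)$ has mass $1-s$. Hence, for some $M\in\Delta$,
$$P=sv^++(1-s)M,\qquad Q=sv^-+(1-s)M .$$
Convexity and the inequality $(a+b)\log(a+b)\ge a\log a+b\log b$ for $a,b\ge0$ give, respectively,
$$F(P)\le sF(v^+)+(1-s)F(M),\qquad F(Q)\ge sF(v^-)+(1-s)F(M)-h(s).$$
Therefore
$$F(P)-F(Q)\ \le\ sF(v)+h(s)\ \le\ \log\bigl(1+e^{F(v)}\bigr). \tag{4}$$
The last step maximizes a concave function of $s$, whose maximum is at $s=1/(1+e^{-F(v)})$. (Splitting off the common part is a known device for entropy continuity bounds; see [9, §I].)

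Now let $u$ be a local maximizer of $F$ on $S$. Put $t=1/(1+e^{-F(u)})$ and $Q^*=(1-t)u^++tu^-$, so that $u^+-Q^*=tu\ne0$. If a pair $P\sim Q$ is near $(u^+,Q^*)$, then $P\ne Q$ and its vector $v$ is near $u$. So (4) and (3) give
$$F(P)-F(Q)\ \le\ \log\bigl(1+e^{F(u)}\bigr)\ =\ F(u^+)-F(Q^*). \tag{5}$$

First take $P=u^+$ in (5). Then $Q^*$ is a local minimizer of the convex function $F$ on the fibre of $u^+$, so $Q^*=\pi(u^+)$. This gives $u^+-\pi(u^+)=tu$ and, by (1), the formula for $D_{\mathcal E}(u^+)$.

Next take any $P$ near $u^+$ and $Q=\pi(P)$, which is near $Q^*$ by continuity. Then (5) reads $D_{\mathcal E}(P)\le D_{\mathcal E}(u^+)$, so $u^+$ is a local maximizer.

The map $u\mapsto u^+$ is injective on local maximizers, because $u$ is recovered by normalizing $u^+-\pi(u^+)$. It is surjective by Theorem 1(b). ∎
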